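\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true,linkcolor=red,urlcolor=black]{hyperref}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{maintheorem}{Theorem}
\newtheorem{maincor}[maintheorem]{Corollary}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title[Non-robustness of intermingled basins]{A short proof of the non-robustness of intermingled basins}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a dynamically coherent partially hyperbolic diffeomorphism of the $3$-torus with compact center leaves, and a physical measure with negative center exponent. Ures and V\'asquez proved that a compact invariant $u$-saturated set which lies in the closure of the basin and misses the support contains tori tangent to the strong stable and unstable bundles. We give a short proof of this theorem which uses no Pesin theory. It needs no assumption on the exponent, and shows that the whole set is a finite union of such tori.
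\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The basin of a physical measure is the set of initial conditions whose statistics that measure describes. Kan \cite{Kan} discovered that two basins can be so finely mixed that each has positive volume in every open set. His examples live on manifolds with boundary, and persist under perturbations that respect the boundary; see \cite[Section 11.1]{BDV}, and \cite{LSX} for a recent characterization. They can be doubled to give examples on $\T^3$. There, however, Ures and V\'asquez \cite{UV} showed that the phenomenon forces the existence of invariant tori of a fragile kind. The purpose of this note is to give a simpler proof of their theorem.

We recall the terms needed for the statement; more details are in Section~\ref{sec:prelim}. A \emph{partially hyperbolic} diffeomorphism preserves a splitting $E^{ss}\oplus E^c\oplus E^{uu}$ into a contracted, an intermediate and an expanded bundle. It is \emph{dynamically coherent} if $E^{ss}\oplus E^c$ and $E^c\oplus E^{uu}$ are tangent to invariant foliations. A set is \emph{$u$-saturated} if it contains the strong unstable leaf of each of its points. We define \emph{$s$-saturated} likewise, and \emph{$su$-saturated} means both. The diffeomorphism is \emph{accessible} if the only nonempty $su$-saturated set is the whole manifold. We write $\B(\mu)$ for the basin of a measure $\mu$.

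\begin{maintheorem}\label{teo:A}
Let $f\in\mathrm{Diff}^r(\T^3)$, $r\ge2$, be partially hyperbolic and dynamically coherent, with compact center leaves, and let $\mu$ be any physical measure of $f$. Then every nonempty, compact, $f$-invariant, $u$-saturated set
\[
K\subseteq\overline{\B(\mu)}\setminus\supp\mu
\]
is a finite disjoint union of periodic two-dimensional $C^1$ tori tangent to $E^{ss}\oplus E^{uu}$. If such a set exists, $f$ is not accessible.
\end{maintheorem}

This contains the main theorem of \cite{UV}, which assumes that $\mu$ has negative center Lyapunov exponent and concludes that $K$ contains such a union of tori.

Following \cite{Kan,UV}, two physical measures with disjoint supports have \emph{intermingled basins} if there is a nonempty open set $U$ such that both basins meet every nonempty open subset of $U$ in positive volume. The next consequence was obtained in \cite{UV} for hyperbolic measures, in the form that the supports contain tori.

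\begin{maincor}\label{cor:B}
Let $f$ be as in Theorem~\ref{teo:A}. If two physical measures of $f$, hyperbolic or not, have disjoint supports and intermingled basins, then both supports are finite unions of tori tangent to $E^{ss}\oplus E^{uu}$. The set of such $f$ is nowhere dense in $\mathrm{Diff}^r(\T^3)$.
\end{maincor}

The proof in \cite[Section 4]{UV} first uses Pesin blocks, absolute continuity and ergodicity to approximate points of the basin by points joined to $\supp\mu$ by center arcs inside Pesin stable manifolds. A three-point argument then shows that $K$ is finite on each center leaf. Next, for a minimal $u$-saturated subset of $K$, a second three-point argument near a continuity point shows that the number of points per leaf is constant. A further argument shows that the resulting torus is $s$-saturated. Xiao and Zheng \cite{XZ} followed the same scheme for perturbations of time-one maps of transitive Anosov flows, where they obtained that all of $K$ is $su$-saturated.

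We keep from \cite{UV} the idea of counting points on center leaves, and the first three-point argument, with the surfaces $W^{ss}_{loc}(W^{uu}_{loc}(x))$ as barriers \cite[Lemma 4.3]{UV}. Two changes remove the other steps.

\begin{itemize}
\item No center arc has to be contracted. It is enough that orbits in the basin keep returning to one box, away from $K$, in which every center plaque meets $\supp\mu$. This box is an elementary substitute for the continuity point in \cite[Lemma 4.2]{UV}, and used in this way it makes Pesin theory unnecessary.
\item We count the points of $L=W^{ss}(K)$ instead of those of $K$. This count is automatically lower semicontinuous and invariant under stable holonomy, hence constant. So $L$ is a finite covering of $\T^2$, and it is $s$-saturated by definition. Each unstable leaf of $K$ is dense in a component of $L$, and therefore $K=L$.
\end{itemize}

We quote two background results, both of which also underlie \cite{UV}: the center foliation fibers over a hyperbolic automorphism of $\T^2$, and the support of a physical measure is $u$-saturated.

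In related work, Okunev \cite{Ok} described the Milnor attractors of generic skew products with circle fibers, with no assumption on exponents. Rocha and Tahzibi \cite{RT} obtained $su$-tori from the coexistence of measures of maximal entropy. Bonatti and Potrie \cite{BP} constructed arbitrarily many intermingled basins on $\T^3$ with a weaker splitting $E^{cs}\oplus E^{uu}$.

Section~\ref{sec:prelim} collects the background, and Section~\ref{sec:ex} illustrates the statements. Theorem~\ref{teo:A} and Corollary~\ref{cor:B} are proved in Section~\ref{sec:proofs}.

\section{Preliminaries}\label{sec:prelim}

The material in this section is standard. We include proofs of the two lemmas for completeness.

\subsection{Partial hyperbolicity}

A diffeomorphism $f$ of $\T^3$ is partially hyperbolic if there are a continuous invariant splitting $T\T^3=E^{ss}\oplus E^c\oplus E^{uu}$ into line bundles and a Riemannian metric such that, at every point,
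\[
\|Df|E^{ss}\|<\|Df|E^c\|<\|Df|E^{uu}\|
\quad\text{and}\quad
\|Df|E^{ss}\|<1<\|Df|E^{uu}\|.
\]
The bundles $E^{ss}$ and $E^{uu}$ are tangent to invariant foliations $W^{ss}$ and $W^{uu}$ \cite{HPS}. When $f$ is dynamically coherent, the center-stable and center-unstable foliations intersect in the \emph{center foliation}. A \emph{center arc} is a compact arc embedded in a center leaf.

The following theorem extends a result of Hammerlindl \cite{H}.

\begin{teo}[{\cite[Theorem 1.3 and Proposition 3.3]{HP}}]\label{teo:HP}
Let $f$ be a dynamically coherent partially hyperbolic diffeomorphism of $\T^3$, and let $A_f$ be the automorphism homotopic to $f$. The eigenvalues of $A_f$ are real, with $|\lambda_1|<|\lambda_2|<|\lambda_3|$ and $|\lambda_1|<1<|\lambda_3|$. There is a homeomorphism $h$ of $\T^3$ taking the center foliation to the linear foliation in the eigendirection of $\lambda_2$, such that $h(f(C))=A_f(h(C))$ for every center leaf $C$.
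\end{teo}

From now on $f$ is as in Theorem~\ref{teo:A}. The linear leaves are then the cosets of a circle subgroup, and $A_f$ induces a hyperbolic automorphism $A$ of the quotient $\T^2$. Thus $h$ gives continuous coordinates $\T^3\cong\T^2\times\mathbb S^1$ in which the center leaves are the fibers of the first projection $\pi$, and
\[
\pi\circ f=A\circ\pi .
\]
Let $v^s$ and $v^u$ be stable and unstable eigenvectors of $A$. Their slopes are irrational, so every line in either direction is dense in $\T^2$. It is convenient to write the strong holonomies between center leaves as flows.

\begin{lema}\label{l:flows}
There are continuous flows $\phi^s$ and $\phi^u$ on $\T^3$, whose orbits are the leaves of $W^{ss}$ and $W^{uu}$ respectively, such that
\[
\pi(\phi^s_t(x))=\pi(x)+tv^s,\qquad \pi(\phi^u_t(x))=\pi(x)+tv^u .
\]
\end{lema}

\begin{proof}
The forward iterates of a short strong stable arc stay small, so its projection lies in a short segment parallel to $v^s$. Moreover, $\pi$ is injective on the arc. Indeed, two nearby points of one fiber are joined by a center arc of small diameter, so their chord is almost parallel to $E^c$ and not to $E^{ss}$. Hence $\pi$ maps $W^{ss}(x)$ strictly monotonically into the line $\pi(x)+\R v^s$.

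By compactness, the projections of strong stable arcs of length one have length bounded away from zero. So $W^{ss}(x)$ has exactly one point $\phi^s_t(x)$ over $\pi(x)+tv^s$, and it lies at leaf distance $O(1+|t|)$ from $x$. If $(t_j,x_j)\to(t,x)$, every limit point of $\phi^s_{t_j}(x_j)$ therefore lies in $W^{ss}(x)$ and over $\pi(x)+tv^s$. This gives continuity. For $\phi^u$, use $f^{-1}$.
\end{proof}

For statements similar to the next one, see \cite{HHU} and \cite[Section 4]{XZ}.

\begin{lema}\label{l:C1}
Let $T$ be an $su$-saturated set such that $\pi\colon T\to\T^2$ is a local homeomorphism. Then $T$ is a $C^1$ surface tangent to $E=E^{ss}\oplus E^{uu}$.
\end{lema}

\begin{proof}
Fix $p\in T$ and a smooth chart around it. For $x,y\in T$ near $p$, write $\pi(y)=\pi(x)+av^u+bv^s$ with $a,b$ small. Then $y=\phi^s_b\phi^u_a(x)$, since both are points of $T$ near $p$ in the same fiber. Let $\alpha,\beta$ be the signed lengths of the two legs of this path, and let $e^u,e^s$ be unit vectors spanning $E^{uu}_p,E^{ss}_p$. By continuity of the bundles, $y-x=\alpha e^u+\beta e^s+o(|\alpha|+|\beta|)$. Hence
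\begin{equation}\label{eq:chord}
\dist(y-x,E_p)=o(\|y-x\|)\qquad\text{as $x,y\to p$ in $T$.}
\end{equation}
In particular, orthogonal projection to $E_p$ is injective on a neighborhood of $p$ in $T$. By invariance of domain and \eqref{eq:chord}, a small such neighborhood is the graph of a Lipschitz function on an open subset of $E_p$. Applying \eqref{eq:chord} at each point $p'$ of this graph shows that the function is differentiable, with tangent plane $E_{p'}$. Since $E$ is continuous, the function is $C^1$.
\end{proof}

\subsection{Physical measures}

The \emph{basin} $\B(\mu)$ of an invariant probability measure $\mu$ is the set of points $q$ such that $\frac1n\sum_{j=0}^{n-1}\delta_{f^j(q)}\to\mu$ in the weak$^*$ topology. The measure is \emph{physical} if its basin has positive volume. We need three properties of a physical measure.

\begin{enumerate}
\item[{[B1]}] $\overline{\B(\mu)}$ is $f$-invariant and $s$-saturated.
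\item[{[B2]}] The forward orbit of any $q\in\B(\mu)$ enters infinitely often every open set that meets $\supp\mu$.
\item[{[B3]}] $\pi(\supp\mu)=\T^2$.
\end{enumerate}

Property [B1] holds because the homeomorphisms $f$ and $\phi^s_t$ preserve $\B(\mu)$. For [B2], average along the orbit a continuous function with positive integral that vanishes outside the open set. Property [B3] holds because the compact set $\pi(\supp\mu)$ contains a line of direction $v^u$, by the following classical fact.

\begin{teo}[{\cite[Section 11.2]{BDV}}]\label{teo:u}
The support of a physical measure of a $C^2$ partially hyperbolic diffeomorphism of a closed manifold is $u$-saturated.
\end{teo}

\section{Examples}\label{sec:ex}

Both examples are adapted from \cite[Section 3]{UV}. They are not used in the proofs.

\subsection{A product}

Let $f=A\times\xi$, where $\xi$ is a smooth circle diffeomorphism, $C^1$-close to the identity, with exactly four fixed points: two topological sinks $q_1,q_2$ and two topological sources $p_1,p_2$. Lebesgue measure $\mu$ on $\T^2\times\{q_1\}$ is physical. Its center exponent $\log\xi'(q_1)$ may be zero, and Theorem~\ref{teo:A} still applies to $K=\T^2\times\{p_1,p_2\}$. The center arcs from $p_1$ to $p_2$ through $q_2$ miss $\supp\mu$. So the third point in Lemma~\ref{l:three} below cannot be omitted.

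\subsection{Kan-like examples}

The double of Kan's diffeomorphism is a skew product over $A$ that preserves two horizontal tori. The Lebesgue measures on these tori are physical, and both basins are dense in $\T^3$. Here $\mu$ can be either measure, and $K$ the support of the other.

\section{Proof of Theorem~\ref{teo:A} and Corollary~\ref{cor:B}}\label{sec:proofs}

Let $\mu$ and $K$ be as in Theorem~\ref{teo:A}, and set
\[
S=\supp\mu,\qquad L=\bigcup_{y\in K}W^{ss}(y).
\]
By [B1] we have $L\subseteq\overline{\B(\mu)}$. Since $K$ is invariant,
\begin{equation}\label{eq:toK}
\lim_{n\to+\infty}\dist(f^n(x),K)=0\qquad\text{for every }x\in L.
\end{equation}
Through every $x\in L$ passes a continuous local section of $\pi$ with values in $L$. Indeed, write $x=\phi^s_t(y)$ with $y\in K$. As $K$ is $u$-saturated, such a section is given, for small $a$ and $b$, by
\begin{equation}\label{eq:section}
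\pi(x)+av^u+bv^s\longmapsto\phi^s_{t+b}\,\phi^u_a(y).
\end{equation}

\begin{lema}\label{l:three}
If the endpoints and some interior point of a center arc $I$ belong to $L$, then $I$ meets $S$.
\end{lema}

\begin{proof}
Cover $S$ by finitely many compact boxes $D_i\times J_i\subseteq\T^2\times\mathbb S^1$ disjoint from $K$, where the $D_i$ are discs and the $J_i$ are arcs. By [B3], the finitely many compact sets $\pi(S\cap(D_i\times J_i))$ cover $\T^2$, so one of them contains a nonempty open set $U$. Let $J$ be an open arc slightly larger than the corresponding $J_i$, and put $V=U\times J$. Then $\overline V\cap K=\emptyset$, and every plaque $\{z\}\times J$ of $V$ meets $S$.

Let $I'$ be a center arc that has its endpoints in $L$ and contains a point $q\in\B(\mu)$. By [B2] and \eqref{eq:toK}, there is $n$ such that $f^n(q)$ lies in $V$ while the endpoints of $f^n(I')$ do not. Then $f^n(I')$ contains the whole plaque through $f^n(q)$, and so meets $S$. Since $S$ is invariant, $I'$ meets $S$.

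Now let $x\in L$ be an interior point of $I$, and choose $q_j\in\B(\mu)$ converging to $x$. Evaluate at $\pi(q_j)$ the sections \eqref{eq:section} through the two endpoints of $I$. For large $j$, the two values bound a center arc $I_j$ containing $q_j$, and $I_j\to I$. We have just seen that each $I_j$ meets $S$. As $S$ is closed, so does $I$.
\end{proof}

\begin{lema}\label{l:count}
The number $N(z)=\#\bigl(L\cap\pi^{-1}(z)\bigr)$ is finite and independent of $z\in\T^2$.
\end{lema}

\begin{proof}
For each integer $k$, the set $\{N\ge k\}$ is open, because sections through distinct points of a fiber remain distinct over nearby points. It is invariant under the translations by $tv^s$, because $\phi^s_t$ preserves $L$. Since every line of direction $v^s$ is dense, this set is empty or all of $\T^2$. So $N$ is constant, possibly infinite.

To bound it, consider the invariant circle $C=\pi^{-1}(0)$, and let $\delta=\frac12\dist(K,S)>0$. Suppose that $L\cap C$ contains $3k$ points. Grouped in consecutive triples, they determine $k$ disjoint arcs, each meeting $S$ by Lemma~\ref{l:three}. The images of these arcs under $f^n$ are disjoint arcs of $C$ that still meet $S$. For large $n$ their endpoints are within $\delta$ of $K$, by \eqref{eq:toK}, so each has length at least $\delta$. Thus $k\le\operatorname{length}(C)/\delta$.
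\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo:A}]
Over a small disc around any $z\in\T^2$, the sections through the $N$ points of $L\cap\pi^{-1}(z)$ have disjoint graphs. By Lemma~\ref{l:count}, $L$ has no other points over this disc. Hence $\pi\colon L\to\T^2$ is a finite covering. So $L$ has finitely many components, and each is isomorphic, as a covering, to a torus $\R^2/\Gamma$ with $\Gamma$ of finite index in $\Z^2$.

Let $T$ be a component. By the definition of $L$, and since strong leaves are connected, $T$ contains a point $y\in K$. The curve $t\mapsto\phi^u_t(y)$ stays in $K\subseteq L$, and hence in $T$. It lifts the line $t\mapsto\pi(y)+tv^u$, so it is a line of irrational slope in $\R^2/\Gamma$, and is dense in $T$. Since $K$ is closed, $T\subseteq K$.

Therefore $K=L$. In particular $K$ is $su$-saturated, and by Lemma~\ref{l:C1} its components are $C^1$ tori tangent to $E^{ss}\oplus E^{uu}$. They are permuted by $f$, so they are periodic. Finally, $K$ is a nonempty $su$-saturated set that misses $S$, so $f$ is not accessible.
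\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
Let $\mu$ and $\nu$ be the two measures. As their basins are intermingled, there is a point $q\in\B(\nu)\cap\overline{\B(\mu)}$. Its orbit stays in $\overline{\B(\mu)}$ by [B1], and accumulates on all of $\supp\nu$ by [B2]. Thus $\supp\nu\subseteq\overline{\B(\mu)}\setminus\supp\mu$. By Theorem~\ref{teo:u}, we may apply Theorem~\ref{teo:A} to $K=\supp\nu$. The same holds with $\mu$ and $\nu$ exchanged.

In particular, $f$ is not accessible, and we conclude as in \cite{UV}. Partial hyperbolicity is an open condition, and for $r\ge2$ the accessible diffeomorphisms contain a $C^r$-open and dense subset of the partially hyperbolic ones with one-dimensional center \cite{BHHTU}. This gives the last assertion.
\end{proof}

\end{document}
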